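\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\AA}{\mathbf{A}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\hel}{\mathfrak{h}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
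\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Rk}{R_{\mathrm{kin}}}
\newcommand{\Rd}{R_{\mathrm{dyn}}}
\newcommand{\udl}[1]{\underline{\smash{#1}}}
\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\ran}{ran}

\title{A variational formulation without smallness conditions\\ for steady water waves on a Beltrami flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Groves and Horn reduced the problem of localised steady waves on a Beltrami flow, $\curl\uu=\alpha\uu$, to a variational principle for two scalar functions of the horizontal coordinates, subject to smallness conditions on $\alpha$ and the surface elevation $\eta$. Here such a formulation is obtained for every real $\alpha$ and every Lipschitz surface which stays away from the bed. The main tool is an explicit Volterra operator which maps the irrotational flows in the fluid domain isomorphically onto the Beltrami flows. The generalised Dirichlet--Neumann operator of Groves and Horn is shown to exist, and to be analytic in $\eta$, whenever $|\alpha|$ times the maximal depth is less than $\pi/2$, and this constant is optimal. A Robin-type change of the surface variable removes all its resonances and leads to an analytic functional whose critical points are precisely the steady waves.
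\end{abstract}

\section{Introduction}

\subsection{The main results}

An inviscid, incompressible fluid of unit density fills the layer $D_\eta=\{(x,y,z):-h<y<\eta(x,z)\}$ and moves under gravity and surface tension. We seek flows which are stationary in a moving frame and whose velocity $\uu$ satisfies $\curl\uu=\alpha\uu$ for a constant $\alpha$. Write $\uu=\uu^\star+\vv$, where
\[
\uu^\star=c_1(\cos\alpha y,0,\sin\alpha y)^{\mathrm T}+c_3(-\sin\alpha y,0,\cos\alpha y)^{\mathrm T}
\]
is the laminar flow with surface velocity $\cc=(c_1,c_3)^{\mathrm T}$. A localised wave is a solution $(\eta,\vv)$, decaying as $\xx=(x,z)\to\infty$, of
\begin{align}
&\div\vv=0,\quad \curl\vv=\alpha\vv\quad\text{in }D_\eta,\qquad v_2=0\quad\text{at }y=-h,\label{bulk}\\
&\udl\vv\cdot\NN+\udl\uu^\star\cdot\NN=0,\label{kin}\\
&\tfrac12|\udl\vv|^2+\udl\vv\cdot\udl\uu^\star+g\eta-\sigma\nabla\cdot\frac{\nabla\eta}{(1+|\nabla\eta|^2)^{1/2}}=0.\label{dyn}
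\end{align}
Here $\nabla=(\partial_x,\partial_z)^{\mathrm T}$, $\NN=(-\eta_x,1,-\eta_z)^{\mathrm T}$, and an underscore means evaluation at $y=\eta$. We also write $\vv_\h=(v_1,v_3)^{\mathrm T}$, $\ff^\perp=(-f_3,f_1)^{\mathrm T}$ and $\vv_\parallel=\udl\vv_\h+\udl v_2\nabla\eta$.

When $\alpha=0$ one has $\vv=\grad\phi$, and the problem becomes a variational one for $\eta$ and $\xi=\udl\phi$, expressed through the Dirichlet--Neumann operator (Zakharov \cite{Z}, Craig \& Sulem \cite{CS}). Groves \& Horn \cite{GH} extended this formulation to $\alpha\ne0$. They replace $\xi$ by the \emph{surface potential} $\Phi=\Delta^{-1}(\nabla\cdot\vv_\parallel)$ and introduce the operator $H(\eta)\Phi=\udl\vv\cdot\NN$, where $\vv$ is the solution of \eqref{bulk} with surface potential $\Phi$. (They describe $\vv$ by a vector potential in a particular gauge.) They prove that $H(\eta)$ exists in two cases. In the first, $\eta\in W^{2,\infty}(\R^2)$ is fixed and $|\alpha|$ is sufficiently small. In the second, $|\alpha|h<\pi/2$ and $\eta$ is sufficiently small in $H^{s+1/2}(\R^2)$ with $s\ge2$, and then $H$ is also analytic.

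Groves, Nilsson, Pasquali \& Wahl\'en \cite{GNPW} adapted the operator to doubly periodic waves and studied it in detail, and Pasquali \cite{P} treated a related operator for more general vorticity. Reductions to the surface underlie the construction of small doubly periodic waves by Lokharu, Seth \& Wahl\'en \cite{LSW} and of fully localised waves by Groves \& Wahl\'en \cite{GW}. The obstacle at large amplitude is that $\alpha$ may become an eigenvalue of the curl operator. For this reason Hilder, To \& Wahl\'en \cite[\S1.1]{HTW} keep the three-dimensional velocity field as an unknown in their global bifurcation theory. The variational principle of Lokharu \& Wahl\'en \cite{LW} also has a three-dimensional field as an unknown.

This paper removes the obstacle. Let
\[
\cU=\{\eta\in W^{1,\infty}(\R^2):\inf\eta>-h\},\qquad Y=H^1(\R^2)\cap W^{1,\infty}(\R^2),\qquad X=\dot H^{1/2}(\R^2),
\]
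and let $\cB_{\alpha,\eta}$ be the space of square-integrable solutions of \eqref{bulk}. Surface potentials belong to $X$ and normal velocities to its dual $X'$ (see Section \ref{notation}). We use the height $t=y+h$ above the bed as vertical coordinate where convenient. With $b(t,\tau)=J_0(\alpha\sqrt{t^2-\tau^2})$, where $J_0$ is the Bessel function, define
\begin{equation}\label{defT}
\begin{aligned}
(\cT_\alpha\ww)_\h(\xx,t)&=\ww_\h(\xx,t)+\int_0^t\big(b_t(t,\tau)\ww_\h(\xx,\tau)+\alpha b(t,\tau)\ww_\h^\perp(\xx,\tau)\big)\dd\tau,\\
(\cT_\alpha\ww)_2(\xx,t)&=w_2(\xx,t)-\int_0^tb_\tau(t,\tau)w_2(\xx,\tau)\dd\tau.
\end{aligned}
\end{equation}
These formulae do not involve $\eta$.

\begin{theorem}\label{thm1}
For every $\alpha\in\R$ and $\eta\in\cU$ the operator $\cT_\alpha:\cB_{0,\eta}\to\cB_{\alpha,\eta}$ is an isomorphism. Each $\vv\in\cB_{\alpha,\eta}$ is therefore of the form $\cT_\alpha\grad\phi$ for exactly one $\xi\in X$, where $\phi$ is harmonic with $\udl\phi=\xi$ and $\phi_y|_{y=-h}=0$. The formulae
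\[
F(\alpha,\eta)\xi=\Phi,\qquad G(\alpha,\eta)\xi=\udl\vv\cdot\NN
\]
define analytic maps $F:\R\times\cU\to\cL(X,X)$ and $G:\R\times\cU\to\cL(X',X')\circ\cL(X,X')=\cL(X,X')$.
\end{theorem}

Note that $F(0,\eta)$ is the identity and $G(0,\eta)$ is the classical Dirichlet--Neumann operator. Write $n^\star=\udl\uu^\star\cdot\NN$ and $K\xi=\nabla F\xi-\alpha\nabla^\perp\Delta^{-1}G\xi$. For all $\alpha$ and $\eta$ the hydrodynamic problem is then equivalent to the two scalar equations
\begin{align}
&G\xi+n^\star=0,\label{red1}\\
&\tfrac12|K\xi|^2-\frac{(G\xi+K\xi\cdot\nabla\eta)^2}{2(1+|\nabla\eta|^2)}+K\xi\cdot\udl\uu^\star_\h+g\eta-\sigma\nabla\cdot\frac{\nabla\eta}{(1+|\nabla\eta|^2)^{1/2}}=0.\label{red2}
\end{align}
For fields of low regularity the second equation is understood in the weak sense \eqref{Rdyn}, and we speak of \emph{finite-energy solutions}.\footnote{The arXiv version of \cite{GH} prints a further term, proportional to $\alpha$, in its counterpart of \eqref{red2}. That term does not arise here. Equation \eqref{red2} is consistent with the Euler--Lagrange equations derived in \cite[\S2]{GH}.}

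The second theorem gives the variational principle. Let $P=\nabla\Delta^{-1}\nabla\cdot$ be the projection onto horizontal gradients, put $\mm^\star=\int_0^\eta\uu^\star_\h\dd y$, and define
\[
V(\eta)=\int_{\R^2}\Big(\tfrac12\alpha P\mm^\star\cdot\mm^{\star\perp}+\frac{|\cc|^2}{2\alpha}(\sin\alpha\eta-\alpha\eta)+\tfrac12g\eta^2+\sigma\big((1+|\nabla\eta|^2)^{1/2}-1\big)\Big),
\]
where the second term is zero for $\alpha=0$.

\begin{theorem}\label{thm2}
There is an analytic map $S:\R\times\cU\to\cL(X',X)$ with symmetric values which has the following properties.
\begin{itemize}
\item[(i)] For each $\alpha\in\R$, $\eta\in\cU$ and $\Theta\in X$ exactly one $\vv\in\cB_{\alpha,\eta}$ satisfies
\begin{equation}\label{robin}
\Phi+S(\udl\vv\cdot\NN)=\Theta.
\end{equation}
The operator $H_S:\Theta\mapsto\udl\vv\cdot\NN$ is symmetric and depends analytically upon $(\alpha,\eta)\in\R\times\cU$.
\item[(ii)] For each $\alpha\in\R$ the functional
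\begin{equation}\label{LS}
\cL_S(\eta,\Theta)=\tfrac12\langle H_S\Theta,\Theta\rangle+\langle n^\star,\Theta\rangle+\tfrac12\langle n^\star,Sn^\star\rangle+V(\eta)
\end{equation}
is analytic on $(\cU\cap Y)\times X$, and $(\eta,\Theta)$ is a critical point if and only if $(\eta,\vv)$ is a finite-energy solution of \eqref{bulk}--\eqref{dyn}.
\end{itemize}
\end{theorem}

For $S=0$ the operator $H_S$ is $H(\eta)$ and \eqref{LS} is the functional of \cite{GH}. The third theorem describes when this choice is possible. Let $\cO$ be the set of $(\alpha,\eta)\in\R\times\cU$ for which every $\Phi\in X$ is the surface potential of some $\vv\in\cB_{\alpha,\eta}$. Call $(\alpha,\eta)$ \emph{resonant} if some non-zero $\vv\in\cB_{\alpha,\eta}$ has surface potential zero.

\begin{theorem}\label{thm3}
\begin{itemize}
\item[(i)] The set $\cO$ is open, contains no resonant pair, and contains every pair with
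\begin{equation}\label{sharp}
|\alpha|\sup(h+\eta)<\tfrac\pi2.
\end{equation}
The map $H=GF^{-1}:\cO\to\cL(X,X')$ is analytic, and Theorem \ref{thm2} holds on $\cO$ with $S=0$.
\item[(ii)] Suppose that $\eta$ and $\nabla\eta$ tend to zero at infinity. Then $(\alpha,\eta)\notin\cO$ for all $|\alpha|\ge\pi/2h$. The other values of $\alpha$ with $(\alpha,\eta)\notin\cO$ are resonant and have no accumulation point in $(-\pi/2h,\pi/2h)$.
\item[(iii)] If $|\alpha|h<\pi/2<|\alpha|(h+M)$, there is $\eta\in C_c^\infty(\R^2)$ with $0\le\eta\le M$ such that $(\alpha,\eta)$ is resonant.
\item[(iv)] Let $s>2$ and $0\le r\le s-1$. As functions of $(\alpha,\eta)\in\R\times(\cU\cap H^s(\R^2))$, the operators $F\in\cL(\dot H^{r+1/2},\dot H^{r+1/2})$ and $G\in\cL(\dot H^{r+1/2},H^{r-1/2})$ are analytic everywhere, and $H\in\cL(\dot H^{r+1/2},H^{r-1/2})$ is analytic at each point of $\cO$.
\end{itemize}
\end{theorem}

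Parts (ii) and (iii) show that \eqref{sharp} is optimal, even among smooth compactly supported profiles, and that the variable $\Phi$ must be abandoned in general. The analyticity theorem for $H$ in \cite{GH} is the case of (iv) in which $s\ge\frac52$, $r=s-\frac32$, $|\alpha|h<\pi/2$ and $\eta$ is small.

The operator $S$ in Theorem \ref{thm2} is not canonical, and it is not compatible with horizontal translations. The next result gives an explicit invariant choice in twice the range \eqref{sharp}, and shows that no invariant choice covers all $\alpha$.

\begin{proposition}\label{prop4}
\begin{itemize}
\item[(i)] Suppose that $\pi/2\le\beta d<\pi$. Theorem \ref{thm2} holds with $S=\beta\cot(\beta d)\Delta^{-1}$ on the set where $|\alpha|<\beta$ and $\sup(h+\eta)<d$.
\item[(ii)] Suppose that $\alpha^\star h>2\pi$. There is no continuous family $S(\alpha)\in\cL(X',X)$, $0\le\alpha\le\alpha^\star$, of symmetric operators commuting with translations such that \eqref{robin} with $\eta=0$ is solvable for all $\alpha$ and $\Theta$.
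\end{itemize}
\end{proposition}

The operator \eqref{defT} combines two classical ideas. One is the representation of Beltrami fields by solutions of the Helmholtz equation (Chandrasekhar \& Kendall \cite{CK}). The other is the Bessel-kernel transmutation between $\partial_t^2$ and $\partial_t^2+\alpha^2$ (see Marchenko \cite{M}, and Vekua \cite{V} for the analogous passage from the Laplace to the Helmholtz equation). The use of energy and helicity goes back to Woltjer \cite{W}, and the boundary correction to the helicity is taken from \cite{GH}. The condition $\Phi=0$ is akin to the co-closed boundary condition for the curl operator studied by Hiptmair, Kotiuga \& Tordeux \cite{HKT}.

The proof that $\cT_\alpha$ is bijective is local in $\xx$, so it also reduces the doubly periodic problem to the surface for all $\alpha$ and $\eta$ (Proposition \ref{local}). The variational principle is established here only for localised waves.

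\subsection{Notation and vector identities}\label{notation}

We use the identities
\begin{equation}\label{ids}
(\curl\FF)_\h=\nabla^\perp F_2-\partial_y\FF_\h^\perp,\qquad(\curl\FF)_2=\nabla\cdot\FF_\h^\perp,\qquad\ff^\perp=P(\ff^\perp)+(P\ff)^\perp .
\end{equation}
The space $\dot H^s=\dot H^s(\R^2)$ consists of the functions, modulo constants, whose gradients lie in $H^{s-1}(\R^2)^2$. Its dual for $s=\frac12$ is $X'=\{\nabla\cdot\ff:\ff\in H^{1/2}(\R^2)^2\}$, with pairing $\langle-\nabla\cdot\ff,\Phi\rangle=\int_{\R^2}\ff\cdot\nabla\Phi$. Let $\dot H^1(D_\eta)$ be the space of functions, modulo constants, with square-integrable gradient. The trace $\varphi\mapsto\udl\varphi$ maps $\dot H^1(D_\eta)$ continuously onto $X$, with kernel $\cK_\eta=\{\varphi\in H^1(D_\eta):\udl\varphi=0\}$. (See Lannes \cite[ch.\ 2]{L} for a flat strip; the general case follows by a Lipschitz change of variable.)

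Write
\[
If=\int_{-h}^yf\dd y',\qquad\mm[\vv]=\int_{-h}^\eta\vv_\h\dd y,
\]
and let $\AA[\vv]$ be the horizontal field with $\AA[\vv]_\h=I\vv_\h^\perp$. Let $\cV_\eta$ be the orthogonal complement of the closed subspace $\grad\cK_\eta$ of $L^2(D_\eta)^3$. It consists of the solenoidal fields which are tangent to the bed. Testing with the gradient of $\int_y^\eta\zeta\dd y'$, where $\zeta$ vanishes near the surface, shows that a square-integrable field belongs to $\cV_\eta$ if and only if
\begin{equation}\label{sol}
v_2+\nabla\cdot I\vv_\h=0\quad\text{in }D_\eta
\end{equation}
in the sense of distributions. In that case $\curl\AA[\vv]=\vv$ by \eqref{ids}.

The normal velocity $\nu\vv=\udl\vv\cdot\NN\in X'$ of $\vv\in\cV_\eta$ is defined by $\langle\nu\vv,\udl\varphi\rangle=\int_{D_\eta}\vv\cdot\grad\varphi$. Taking $\varphi$ independent of $y$ gives $\nu\vv=-\nabla\cdot\mm[\vv]$, so that $P\mm[\vv]=-\nabla\Delta^{-1}\nu\vv$. The adjoint of $\nu$ maps $\xi$ to the field $\grad\phi$ of Theorem \ref{thm1} and is an isomorphism from $X$ onto $\cB_{0,\eta}$. In particular $\nu$ is surjective.

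Since $D_\eta$ is simply connected, a field $\vv\in\cV_\eta$ lies in $\cB_{\alpha,\eta}$ if and only if
\begin{equation}\label{pot}
\vv-\alpha\AA[\vv]=\grad\varphi
\end{equation}
for some $\varphi\in\dot H^1(D_\eta)$. Its tangential trace is $\vv_\parallel=\nabla\udl\varphi+\alpha\mm[\vv]^\perp\in H^{-1/2}(\R^2)^2$. Applying $P$ and using \eqref{ids}, we obtain
\begin{equation}\label{trace}
\nabla\Phi=\nabla\udl\varphi+\alpha P(\mm[\vv]^\perp),\qquad\vv_\parallel=\nabla\Phi+\alpha(P\mm[\vv])^\perp=\nabla\Phi-\alpha\nabla^\perp\Delta^{-1}\nu\vv .
\end{equation}

Finally, let $\eta\in\cU\cap Y$ and $\vv\in\cB_{\alpha,\eta}$, and put $\ZZ=\frac12|\vv|^2\jj-v_2\vv$ with $\jj=(0,1,0)^{\mathrm T}$. Define $\Rk=\nu\vv+n^\star\in X'$, and define $\Rd\in Y'$ by
\begin{equation}\label{Rdyn}
\langle\Rd,\dot\eta\rangle=\int_{D_\eta}\ZZ\cdot\grad\frac{(y+h)\dot\eta}{h+\eta}+\int_{\R^2}\Big((\vv_\parallel\cdot\udl\uu_\h^\star+g\eta)\dot\eta+\frac{\sigma\nabla\eta\cdot\nabla\dot\eta}{(1+|\nabla\eta|^2)^{1/2}}\Big).
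\end{equation}
The term containing $\vv_\parallel$ is a duality pairing with $\udl\uu^\star_\h\dot\eta\in H^1(\R^2)^2$. The pair $(\eta,\vv)$ is a \emph{finite-energy solution} if $\Rk=0$ and $\Rd=0$.

This is the usual notion when $\vv\in H^1(D_\eta)^3$. Indeed $\div\ZZ=(\vv\wedge\curl\vv)_2=0$, so the first integral in \eqref{Rdyn} equals $\int_{\R^2}\udl\ZZ\cdot\NN\,\dot\eta$. Moreover
\[
\udl\ZZ\cdot\NN=\tfrac12|\udl\vv|^2-\udl v_2\,\nu\vv=\tfrac12|\vv_\parallel|^2-\frac{(\nu\vv+\vv_\parallel\cdot\nabla\eta)^2}{2(1+|\nabla\eta|^2)},\qquad\vv_\parallel\cdot\udl\uu_\h^\star=\udl\vv\cdot\udl\uu^\star-\udl v_2n^\star.
\]
Hence $\Rd$ is the left-hand side of \eqref{red2}, and it differs from the left-hand side of \eqref{dyn} by $-\udl v_2\Rk$.

\section{A nonlocal operator}\label{nonlocal}

\subsection{From irrotational flows to Beltrami flows}

By a \emph{Volterra operator} we mean a map $f\mapsto f+\int_0^tk(t,\tau)f(\cdot,\tau)\dd\tau$ with a smooth scalar or matrix kernel which does not depend upon $\xx$. The Neumann series shows that its inverse is again a Volterra operator. Every point of $D_\eta$ lies in a vertical cylinder which stands on the bed and is contained in $D_\eta$. Volterra operators therefore commute with weak horizontal derivatives. They are also isomorphisms of $L^2(D_\eta)$ and preserve $H^1$-regularity in $t$. Define the Volterra operators
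\[
\cC f=f+\int_0^tb_t(t,\tau)f(\tau)\dd\tau,\qquad\cD f=f-\int_0^tb_\tau(t,\tau)f(\tau)\dd\tau,\qquad\cR=(1+\alpha^2I^2)\cC .
\]

\begin{lemma}\label{intertwine}
One has $I\cC f=\cD If=\int_0^tb(t,\tau)f(\tau)\dd\tau$, and $\partial_t\cR f=\cD f_t$ whenever $f$ is $H^1$ in $t$.
\end{lemma}

\begin{proof}
The kernel $b$ is an entire function of $\alpha^2(t^2-\tau^2)$, and Bessel's equation gives
\[
b_{tt}+\alpha^2b=b_{\tau\tau},\qquad b(t,t)=1,\qquad b_t(t,t)+b_\tau(t,t)=0,\qquad b_\tau(t,0)=0 .
\]
Differentiating $\int_0^tbf\dd\tau$ gives $\cC f$, and integrating it by parts gives $\cD If$. Consequently
\[
\partial_t\cR f=f_t+b_t(t,t)f+\int_0^t(b_{tt}+\alpha^2b)f\dd\tau=f_t-b_\tau(t,t)f+\int_0^tb_{\tau\tau}f\dd\tau=\cD f_t.\qedhere
\]
\end{proof}

Listing the horizontal component of a field first, we have
\[
\cT_\alpha\ww=(\cC\ww_\h+\alpha I\cC\ww_\h^\perp,\ \cD w_2).
\]
Introduce two further Volterra operators $\cT'\ww=(\cR\ww_\h,\cD w_2)$ and $\cT''\ww=(\cC\ww_\h,\cD w_2)$. The following four facts hold for fields which are square-integrable on bounded subsets of $D_\eta$.
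\begin{itemize}
\item[(a)] $\cT_\alpha\ww-\alpha\AA[\cT_\alpha\ww]=\cT'\ww$. This follows from $\ff^{\perp\perp}=-\ff$.
\item[(b)] $\cT'\ww$ is a gradient if and only if $\ww$ is. Indeed Lemma \ref{intertwine} gives $\cT'\grad\phi=\grad\cR\phi$, and $\cR$ is invertible.
\item[(c)] $\cT''\ww$ satisfies \eqref{sol} if and only if $\ww$ does. Indeed $I\cC\ww_\h=\cD I\ww_\h$, and $\cD$ and $\cD^{-1}$ commute with the horizontal divergence.
\item[(d)] $(\cT_\alpha-\cT'')\grad\phi=(\alpha\nabla^\perp I\cC\phi,0)$ satisfies \eqref{sol}.
\end{itemize}

\begin{proposition}\label{local}
Let $\alpha\in\R$ and $\eta\in\cU$, and let $\ww$ be square-integrable on bounded subsets of $D_\eta$. Then $\cT_\alpha\ww$ solves \eqref{bulk} if and only if $\ww$ solves \eqref{bulk} with $\alpha=0$. In particular $\cT_\alpha:\cB_{0,\eta}\to\cB_{\alpha,\eta}$ is an isomorphism. If $\eta$ is doubly periodic, $\cT_\alpha$ is also a bijection between the corresponding spaces of periodic fields.
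\end{proposition}

\begin{proof}
The field $\vv=\cT_\alpha\ww$ solves \eqref{bulk} if and only if it satisfies \eqref{sol} and $\vv-\alpha\AA[\vv]$ is a gradient. By (a) and (b) the second condition says that $\ww$ is a gradient. When it holds, (c) and (d) show that $\vv$ satisfies \eqref{sol} if and only if $\ww$ does. Finally, $\cT_\alpha$ and its inverse preserve square-integrability and periodicity.
\end{proof}

The same facts solve the inhomogeneous problem.

\begin{lemma}\label{inhom}
For each $\ff\in L^2(D_\eta)^3$ there are $\vv\in\cV_\eta$ and $\varphi\in\dot H^1(D_\eta)$ with $\vv-\alpha\AA[\vv]=\ff+\grad\varphi$.
\end{lemma}

\begin{proof}
Let $\vv^0=\cT_\alpha(\cT')^{-1}\ff$. By orthogonal projection there is $\phi\in\cK_\eta$ such that $\ww=(\cT'')^{-1}\vv^0+\grad\phi$ lies in $\cV_\eta$. The field
\[
\vv=\vv^0+\cT_\alpha\grad\phi=\cT''\ww+(\cT_\alpha-\cT'')\grad\phi
\]
lies in $\cV_\eta$ by (c) and (d), and $\vv-\alpha\AA[\vv]=\ff+\grad\cR\phi$ by (a) and (b).
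\end{proof}

\subsection{Weak formulation and flattening}

Define the helicity form on $\cV_\eta$ by
\[
\hel(\vv,\ww)=\int_{D_\eta}\big(I\vv_\h^\perp-P(\mm[\vv]^\perp)\big)\cdot\ww_\h .
\]

\begin{lemma}\label{weak}
\begin{itemize}
\item[(i)] Let $d\ge\sup(h+\eta)$ and extend $\vv_\h$, $\ww_\h$ by zero to the strip $0<t<d$. Then
\begin{equation}\label{symm}
\hel(\vv,\ww)=\int_0^d\!\!\int_{\R^2}\big((PI\vv_\h)^\perp\cdot\ww_\h+(PI\ww_\h)^\perp\cdot\vv_\h\big).
\end{equation}
In particular $\hel$ is symmetric.
\item[(ii)] A field $\vv\in\cV_\eta$ belongs to $\cB_{\alpha,\eta}$ and has surface potential $\Phi$ if and only if
\[
\int_{D_\eta}\vv\cdot\ww-\alpha\hel(\vv,\ww)=\langle\nu\ww,\Phi\rangle\qquad\text{for all }\ww\in\cV_\eta.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{ids} we have $I\vv_\h^\perp=(PI\vv_\h)^\perp+P(I\vv_\h^\perp)$. Since $I\vv_\h$ vanishes at $t=0$ and equals $\mm[\vv]$ at $t=d$, an integration by parts in $t$ gives
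\[
\int_0^d\!\!\int_{\R^2}P(I\vv_\h^\perp)\cdot\ww_\h-\int_{\R^2}P(\mm[\vv]^\perp)\cdot\mm[\ww]=-\int_0^d\!\!\int_{\R^2}P(\vv_\h^\perp)\cdot I\ww_\h=\int_0^d\!\!\int_{\R^2}(PI\ww_\h)^\perp\cdot\vv_\h .
\]

(ii) Choose $p=p(\xx)$ with $\nabla p=P(\mm[\vv]^\perp)$. The left-hand side is $\int_{D_\eta}(\vv-\alpha\AA[\vv]+\alpha\grad p)\cdot\ww$. It equals $\langle\nu\ww,\Phi\rangle$ for all $\ww\in\cV_\eta$ if and only if $\vv-\alpha\AA[\vv]+\alpha\grad p$ is the gradient of a function with trace $\Phi$. Now compare with \eqref{pot} and \eqref{trace}.
\end{proof}

To work in a fixed space, put $\rho=1+\eta/h$ and $t=\rho\tilde t$, and apply the Piola transform
\[
\tilde\vv_\h(\xx,\tilde t)=\rho\vv_\h(\xx,t),\qquad\tilde v_2(\xx,\tilde t)=v_2(\xx,t)-\tilde t\,\nabla\rho\cdot\vv_\h(\xx,t).
\]
It preserves the integral of $\vv\cdot\grad\varphi$ and therefore maps $\cV_\eta$ isomorphically onto $\cV:=\cV_0$. It also preserves $I\vv_\h$, $\mm$, $\nu$ and $\hel$. From now on $\nu$ and its adjoint $\nu^*$ refer to the fixed space $\cV$, whose inner product is written $(\cdot,\cdot)$.

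Let $T$ be the self-adjoint operator on $\cV$ which represents $\hel$; it does not depend upon $\eta$. Let $E=E(\eta)$ be the positive, invertible operator on $\cV$ defined by
\begin{equation}\label{defE}
(E\tilde\vv,\tilde\vv)=\int_{D_\eta}|\vv|^2=\int_{D_0}\Big(\rho^{-1}|\tilde\vv_\h|^2+\rho\big(\tilde v_2+\tilde t\rho^{-1}\nabla\rho\cdot\tilde\vv_\h\big)^2\Big).
\end{equation}
Thus $E$ is multiplication by a matrix $a(\eta)$, with $a(0)$ the identity, followed by orthogonal projection onto $\cV$. It is analytic in $\eta\in\cU$. With
\[
Q=Q(\alpha,\eta)=E(\eta)-\alpha T,
\]
Lemma \ref{weak}(ii) states that $\vv\in\cB_{\alpha,\eta}$ has surface potential $\Phi$ if and only if $Q\tilde\vv=\nu^*\Phi$.

\begin{proof}[Proof of Theorem \ref{thm1}]
Only the analyticity remains to be shown. The transform of $\grad\phi$ is $E^{-1}\nu^*\xi$. Hence $\tilde\vv=W\xi$, where $W=\tilde\cT E^{-1}\nu^*$ and $\tilde\cT$ is $\cT_\alpha$ in the new variables. Let $k_\alpha$ be the matrix kernel in \eqref{defT}. The operator $\tilde\cT$ is the identity plus the integral operator with kernel $\rho k_\alpha(\rho\tilde t,\rho\tilde\tau)$, conjugated by the matrix of the Piola transform. This kernel is entire in $(\alpha,\rho)$, while the entries of the matrix and its inverse are polynomials in $\tilde t$, $\rho$, $\rho^{-1}$ and $\nabla\rho$. It follows that $W$ is analytic on $\R\times\cU$, and so are
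\begin{equation}\label{FG}
G=\nu W,\qquad F=(\nu\nu^*)^{-1}\nu QW.\qedhere
\end{equation}
\end{proof}

For a symmetric operator $S\in\cL(X',X)$ write $Q_S=Q+\nu^*S\nu$.

\begin{proposition}\label{equiv}
Let $\alpha\in\R$ and $\eta\in\cU$.
\begin{itemize}
\item[(i)] One has $\ran Q+\ran\nu^*=\cV$, and $\|\tilde\vv\|\lesssim\|Q\tilde\vv\|+\|\nu\tilde\vv\|$ for all $\tilde\vv\in\cV$.
\item[(ii)] The solutions $\vv\in\cB_{\alpha,\eta}$ of \eqref{robin} correspond to the solutions of $Q_S\tilde\vv=\nu^*\Theta$. They exist for every $\Theta\in X$ if and only if $Q_S$ is invertible. In that case they are unique, and
\[
H_S=G(F+SG)^{-1}=\nu Q_S^{-1}\nu^*.
\]
\end{itemize}
\end{proposition}

\begin{proof}
(i) With $\vv$, $\varphi$ as in Lemma \ref{inhom} and $p$ as in the proof of Lemma \ref{weak},
\[
(Q\tilde\vv,\tilde\ww)=\int_{D_\eta}\ff\cdot\ww+\langle\nu\tilde\ww,\udl\varphi+\alpha p\rangle .
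\]
Every functional on $\cV_\eta$ has the form $\int\ff\cdot\ww$, which proves the first assertion. The estimate follows because the adjoint of a surjection is bounded below.

(ii) The first assertion restates Lemma \ref{weak}(ii). If solutions always exist, then $\ran Q_S\supset\ran\nu^*$. Since $\ran Q_S+\ran\nu^*=\cV$ by (i), the self-adjoint operator $Q_S$ is surjective and hence invertible. The converse and the formulae for $H_S$ are immediate.
\end{proof}

\section{The variational principle}\label{VP}

In this section $\alpha$ is fixed, and $S$ is any analytic family of symmetric operators such that $Q_S$ is invertible for all $\eta$ in an open subset of $\cU$. The function $\mm^\star$ is an entire function of $\eta$ which vanishes at $\eta=0$, and $Y$ is a Banach algebra. Hence $\mm^\star\in H^1(\R^2)^2$, $n^\star=-\nabla\cdot\mm^\star\in X'$, $V$ and $\cL_S$ are all analytic for $\eta\in Y$ in this set. Dots denote variations.

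\begin{theorem}\label{variation}
Let $\vv$ be the solution of \eqref{robin} and $n=\nu\vv$. Then
\begin{equation}\label{dL}
\delta\cL_S=\langle\Rk,\dot\Theta\rangle+\langle\Rd,\dot\eta\rangle+\big\langle\Rk,\,S\dot n^\star+\tfrac12\dot S(n^\star-n)\big\rangle+\alpha\int_{\R^2}\nabla^\perp\Delta^{-1}\Rk\cdot\udl\uu_\h^\star\,\dot\eta .
\end{equation}
In particular $(\eta,\Theta)$ is a critical point of $\cL_S$ if and only if $\Rk=0$ and $\Rd=0$.
\end{theorem}

\begin{proof}
Since $H_S=\nu Q_S^{-1}\nu^*$ and $\tilde\vv=Q_S^{-1}\nu^*\Theta$, and since $T$ and $\nu$ do not depend upon $\eta$,
\[
\delta\,\tfrac12\langle H_S\Theta,\Theta\rangle=\langle n,\dot\Theta\rangle-\tfrac12(\dot E\tilde\vv,\tilde\vv)-\tfrac12\langle n,\dot Sn\rangle .
\]
Put $\omega=\dot\rho/\rho=\dot\eta/(h+\eta)$. Differentiating \eqref{defE} with $\tilde\vv$ fixed and returning to $D_\eta$, we find that
\[
-\tfrac12(\dot E\tilde\vv,\tilde\vv)=\int_{D_\eta}\Big(\tfrac12\omega(|\vv_\h|^2-v_2^2)-t\,v_2\vv_\h\cdot\nabla\omega\Big)=\int_{D_\eta}\ZZ\cdot\grad(t\omega).
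\]
Next, $\Theta=\Phi+Sn$ gives
\[
\delta\big(\langle n^\star,\Theta\rangle+\tfrac12\langle n^\star,Sn^\star\rangle\big)=\langle n^\star,\dot\Theta\rangle+\langle\dot n^\star,\Phi\rangle+\langle\dot n^\star,S\Rk\rangle+\tfrac12\langle n^\star,\dot Sn^\star\rangle .
\]
Because $\dot\mm^\star=\udl\uu_\h^\star\dot\eta$, the second formula in \eqref{trace} yields
\[
\langle\dot n^\star,\Phi\rangle=\int_{\R^2}\big(\vv_\parallel-\alpha(P\mm[\vv])^\perp\big)\cdot\udl\uu_\h^\star\,\dot\eta .
\]
For the first term of $V$, the last identity in \eqref{ids} shows that
\[
\delta\int_{\R^2}\tfrac12\alpha P\mm^\star\cdot\mm^{\star\perp}=\int_{\R^2}\big(\tfrac12\alpha\mm^{\star\perp}-\alpha(P\mm^\star)^\perp\big)\cdot\udl\uu_\h^\star\,\dot\eta .
\]
Now $\alpha\mm^{\star\perp}=\udl\uu_\h^\star-\cc$, so that $\frac12\alpha\mm^{\star\perp}\cdot\udl\uu^\star_\h=\frac12|\cc|^2(1-\cos\alpha\eta)$. This contribution cancels the variation of the second term of $V$. The remaining terms of $V$ produce the terms containing $g$ and $\sigma$ in \eqref{Rdyn}. Adding these formulae, and using
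\[
P(\mm[\vv]+\mm^\star)=-\nabla\Delta^{-1}\Rk,\qquad\langle n^\star,\dot Sn^\star\rangle-\langle n,\dot Sn\rangle=\langle\Rk,\dot S(n^\star-n)\rangle,
\]
we obtain \eqref{dL}. Variations of $\Theta$ alone show that $\Rk=0$ at a critical point, and then \eqref{dL} reduces to $\langle\Rd,\dot\eta\rangle$.
\end{proof}

By Proposition \ref{equiv} and Theorem \ref{variation}, the conclusions of Theorem \ref{thm2} hold wherever $Q_S$ is invertible. The rest of the paper is concerned with this invertibility.

\section{Functional-analytic aspects}

\subsection{Well-posedness of the problem defining $H(\eta)$}

Formula \eqref{symm} involves only horizontal velocities, and these can be extended by zero at no cost in energy. This observation leads to a bound which is independent of the shape of the surface.

\begin{lemma}\label{helbound}
Suppose that $\sup(h+\eta)\le d$ and $\pi/2\le\beta d<\pi$, and put $\mu=-\beta\cot\beta d\ge0$. Then
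\[
\beta|\hel(\vv,\vv)|\le\int_{D_\eta}|\vv_\h|^2+\mu\int_{\R^2}|P\mm[\vv]|^2,\qquad\vv\in\cV_\eta .
\]
\end{lemma}

\begin{proof}
Extend $\vv_\h$ by zero and put $\ff=PI\vv_\h$, so that $\ff(0)=\mathbf 0$, $\ff(d)=P\mm[\vv]$ and $\ff_t=P\vv_\h$. With norms taken in $L^2(\R^2)^2$, an integration by parts gives
\[
0\le\int_0^d\|\ff_t-\beta\cot(\beta t)\ff\|^2\dd t=\int_0^d\big(\|\ff_t\|^2-\beta^2\|\ff\|^2\big)\dd t+\mu\|\ff(d)\|^2 .
\]
Since $\ff^\perp$ is orthogonal to gradients, \eqref{symm} reads $\hel(\vv,\vv)=2\int_0^d\int_{\R^2}\ff^\perp\cdot(1-P)\vv_\h$. Therefore
\[
\beta|\hel(\vv,\vv)|\le\int_0^d\big(\beta^2\|\ff\|^2+\|(1-P)\vv_\h\|^2\big)\dd t\le\int_0^d\|\vv_\h\|^2\dd t+\mu\|\ff(d)\|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop4}(i) and Theorem \ref{thm3}(i)]
For $S=-\mu\Delta^{-1}$ one has $\langle\nu\vv,S\nu\vv\rangle=\mu\|P\mm[\vv]\|^2$. Lemma \ref{helbound} thus gives $Q_S\ge(1-|\alpha|/\beta)E$, so that $Q_S$ is invertible for $|\alpha|<\beta$. The choice $d=\sup(h+\eta)$, $\beta=\pi/2d$, for which $\mu=0$, shows that $Q$ is positive and invertible under \eqref{sharp}. By Proposition \ref{equiv}, $\cO$ is the set on which $Q$ is invertible. It is therefore open and free of resonances, and $H=\nu Q^{-1}\nu^*$ is analytic on it.
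\end{proof}

For $\eta=0$ the operators can be computed. By Lemma \ref{intertwine} the function $\chi=\cC\cosh|\kk|t$ satisfies $\chi_t+\alpha^2I\chi=|\kk|^2I\chi$ and $\chi(0)=1$. Hence $\chi=\cosh\lambda t$, where $\lambda^2=|\kk|^2-\alpha^2$. Since $\vv_\h=\nabla\cC\phi+\alpha\nabla^\perp I\cC\phi$, we have $\Phi=\udl{\cC\phi}$ and $\nu\vv=-\Delta\udl{I\cC\phi}$. Thus $F(\alpha,0)$ and $G(\alpha,0)$ are the Fourier multipliers with the real symbols
\begin{equation}\label{symbols}
\hat F=\frac{\cosh\lambda h}{\cosh|\kk|h},\qquad\hat G=\frac{|\kk|^2\sinh\lambda h}{\lambda\cosh|\kk|h}.
\end{equation}

\begin{lemma}\label{Tlemma}
\begin{itemize}
\item[(i)] The operator $T$ maps $\cV$ continuously into $H^1(D_0)^3$.
\item[(ii)] The operator $1-\alpha T$ is invertible if $|\alpha|h<\pi/2$, and is not Fredholm if $|\alpha|h\ge\pi/2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{symm} we have $T=T_1+T_1^*$, where $T_1\vv=((PI\vv_\h)^\perp,0)\in\cV$. Plancherel's theorem and \eqref{sol} give $\|\nabla T_1\vv\|=\|\nabla\cdot I\vv_\h\|=\|v_2\|$. As $T_1$ commutes with horizontal translations, the horizontal derivatives of $T_1^*\vv$ are also bounded by a multiple of $\|\vv\|$. The definition of $\hel$ shows that $T\vv-\AA[\vv]$ is a gradient. Hence $\curl T\vv=\vv$ and $\div T\vv=0$, and these equations control $\partial_yT\vv$.

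(ii) Note that $1-\alpha T=Q(\alpha,0)$, so the first case has been proved. If $|\alpha|h\ge\pi/2$, the continuous symbol $\hat F$ vanishes on a non-empty set of measure zero. Then $F(\alpha,0)$ is injective but not surjective. By Proposition \ref{equiv} the self-adjoint operator $Q(\alpha,0)$ is injective but not invertible, and hence is not Fredholm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(ii), (iii)]
(ii) The matrix $a(\eta)$ tends to the identity at infinity, so $(E-1)T$ is compact by Lemma \ref{Tlemma}(i) and Rellich's theorem. Since
\[
Q=E(1-\alpha T)+\alpha(E-1)T,
\]
the operator $Q$ is Fredholm if and only if $|\alpha|h<\pi/2$. The operator $E^{-1}T$ is self-adjoint for the inner product $(E\cdot,\cdot)$, and we have shown that its essential spectrum is $[-2h/\pi,2h/\pi]$. The exceptional values of $\alpha$ in $(-\pi/2h,\pi/2h)$ are the reciprocals of its discrete eigenvalues.

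(iii) Lemma \ref{Tlemma}(ii), applied with depth $h+M$, shows that both $\pm2(h+M)/\pi$ belong to the spectrum of the corresponding operator $T$. There is therefore a field $\vv\in\cV_M$ in the strip $D_M$ with $\alpha\hel(\vv,\vv)>\int|\vv|^2$. We may assume that $\vv$ has bounded support. Indeed, if $\zeta$ is a smooth cut-off function equal to one near the origin and $\zeta_R=\zeta(\xx/R)$, the fields $(\zeta_R\vv_\h,\ \zeta_Rv_2-\nabla\zeta_R\cdot I\vv_\h)$ satisfy \eqref{sol} and converge to $\vv$ as $R\to\infty$.

Choose $\eta_1\in C_c^\infty(\R^2)$ with $0\le\eta_1\le M$ and $\eta_1=M$ near the horizontal projection of the support of $\vv$. Then $\vv\in\cV_{\eta_1}$, with the same energy and helicity. The minimum of the spectrum of $Q(\alpha,\theta\eta_1)$ is continuous in $\theta$, positive at $\theta=0$ and negative at $\theta=1$. It vanishes for some $\theta\in(0,1)$. For this value $Q(\alpha,\theta\eta_1)$ is Fredholm by (ii), and therefore has a non-trivial kernel.
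\end{proof}

\subsection{A boundary condition without resonances}

The operator $S$ is constructed in two steps. First we show that a Beltrami field tangent to the surface is controlled by its surface potential outside a fixed disc. This leaves the infinitely many degrees of freedom over the disc at our disposal. We then use them to couple $Q$ to a copy of $-Q$, which gives the real form of a dissipative, and hence resonance-free, impedance condition.

In this subsection we drop the tildes on elements of $\cV$. Put
\[
\cZ=\ker\nu\subset\cV,\qquad X_0=\{\Phi\in X:\nabla\Phi=\mathbf 0\text{ for }|\xx|>1\}.
\]
Both are closed, infinite-dimensional subspaces which do not depend upon $\alpha$ or $\eta$.

\begin{lemma}\label{UC}
For each $\alpha\in\R$ and $\eta\in\cU$ one has
\[
\|\zz\|+\|\Phi\|\lesssim\|Q\zz-\nu^*\Phi\|,\qquad\zz\in\cZ,\ \Phi\in X_0 .
\]
\end{lemma}

\begin{proof}
Suppose first that $Q\zz=\nu^*\Phi$, and let $\vv\in\cB_{\alpha,\eta}$ be the corresponding field in $D_\eta$. Since $\nu\vv=0$, formula \eqref{trace} gives $\nabla\udl\varphi+\alpha\mm[\vv]^\perp=\vv_\parallel=\mathbf 0$ for $|\xx|>1$. In the connected set $\Omega=\{|\xx|>1,\ y>-h\}$, extend $\vv$ above the surface by zero and $\varphi$ by $\udl\varphi$. The extension of $\vv$ satisfies \eqref{sol} because $\nu\vv=0$. It also satisfies \eqref{pot}, because $\AA[\vv]_\h=\mm[\vv]^\perp$ above the surface. Hence $(\Delta+\alpha^2)\vv=\mathbf 0$ in $\Omega$. Being real analytic and zero above the surface, $\vv$ vanishes in $\Omega$, and by analyticity also in $D_\eta$. Thus $\zz=\mathbf 0$ and $\Phi=0$.

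If the estimate fails, there are $\zz_j\in\cZ$ and $\Phi_j\in X_0$ with $\|\zz_j\|+\|\Phi_j\|=1$ and $Q\zz_j-\nu^*\Phi_j\to\mathbf 0$. By the first paragraph both sequences converge weakly to zero. Let $\phi_j$ be the harmonic extension of $\Phi_j$ to $D_\eta$ and $\ww_j=E^{-1}\nu^*\Phi_j$ the transform of its gradient. Since $(E\zz_j,\ww_j)=\langle\nu\zz_j,\Phi_j\rangle=0$,
\begin{equation}\label{compactness}
\|\Phi_j\|^2\lesssim(\nu^*\Phi_j,\ww_j)=(Q\zz_j,\ww_j)+o(1)=-\alpha(T\zz_j,\ww_j)+o(1).
\end{equation}
By Lemma \ref{Tlemma}(i), $T\zz_j\to\mathbf 0$ in $L^2$ of every bounded subset of $D_0$.

To estimate the tails, normalise $\phi_j$ so that its trace vanishes for $|\xx|>1$. Poincar\'e's inequality on vertical segments bounds $\phi_j$ in $L^2(D_\eta\cap\{|\xx|>1\})$. For $R>1$ let $\zeta=\zeta(\xx)$ vanish for $|\xx|<R$, equal one for $|\xx|>2R$ and satisfy $|\nabla\zeta|\le2/R$. Testing $\grad\phi_j\in\cV_\eta$ with $\zeta^2\phi_j\in\cK_\eta$ gives
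\[
\|\zeta\grad\phi_j\|\le2\|\phi_j\nabla\zeta\|\lesssim R^{-1}
\]
uniformly in $j$. Hence $(T\zz_j,\ww_j)\to0$, and $\Phi_j\to0$ by \eqref{compactness}. It follows that $Q\zz_j\to\mathbf 0$, so that $\zz_j\to\mathbf 0$ by Proposition \ref{equiv}(i). This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
It suffices to construct an analytic family of symmetric operators $S$ such that $Q_S$ is invertible on all of $\R\times\cU$.

Let $\cW\supset\cZ$ be the orthogonal complement of $\nu^*X_0$ in $\cV$, and let $\Pi$ and $\Pi_\cZ$ be the orthogonal projections onto $\cW$ and $\cZ$. By Lemma \ref{UC} the operator $B=\Pi Q|_\cZ:\cZ\to\cW$ is bounded below, so $B^*B$ is invertible. Define
\[
U_1=\Pi+B(B^*B)^{-1}\Pi_\cZ Q(1-\Pi):\cV\to\cW .
\]
This operator is analytic in $(\alpha,\eta)$ and is the identity on $\cW$. For $\zz\in\cZ$ and $\vv\in\cV$,
\begin{equation}\label{U1}
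(Q\zz,U_1\vv)=(Q\zz,\Pi\vv)+(\zz,Q(1-\Pi)\vv)=(Q\zz,\vv).
\end{equation}
The spaces $\cW$ and $\cW^\perp$ are separable and infinite-dimensional. We may therefore fix, independently of $(\alpha,\eta)$, an operator $U_2:\cV\to\cW$ which vanishes on $\cW$ and maps $\cW^\perp$ isometrically onto $\cW$. The map $U=(U_1,U_2):\cV\to\cW\times\cW$ is an isomorphism, because $U_2\vv$ determines $(1-\Pi)\vv$ and $U_1\vv$ then determines $\Pi\vv$.

Let $Q_1=\Pi Q|_\cW$, and define $C$ on $\cW$ by $(C\vv,\ww)=(\nu\vv,\nu\ww)_{X'}$. We claim that the self-adjoint operator
\[
\mathcal M=\begin{pmatrix}Q_1&C\\C&-Q_1\end{pmatrix}
\]
on $\cW\times\cW$ is invertible. Each $\ww\in\cW$ is the sum of an element of $\cZ$, on which $Q_1=B$ is bounded below, and an element of $\cW\cap\cZ^\perp$, on which $\nu$ is bounded below. Hence
\begin{equation}\label{Q1}
\|\ww\|\lesssim\|Q_1\ww\|+\|\nu\ww\|,\qquad\ww\in\cW .
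\end{equation}
Suppose that $\mathcal Mw=f$, where $w=(\ww_1,\ww_2)$ and $f=(\ff_1,\ff_2)$. Then
\[
\|\nu\ww_1\|^2+\|\nu\ww_2\|^2=(\ff_1,\ww_2)+(\ff_2,\ww_1)\le\|f\|\,\|w\| .
\]
Applying \eqref{Q1} to $Q_1\ww_1=\ff_1-C\ww_2$ and $Q_1\ww_2=C\ww_1-\ff_2$ gives $\|w\|\lesssim\|f\|+\|f\|^{1/2}\|w\|^{1/2}$. Thus $\mathcal M$ is bounded below, which proves the claim.

The operator $\hat Q=U^*\mathcal MU$ is therefore self-adjoint, invertible and analytic in $(\alpha,\eta)$. For $\zz\in\cZ$ we have $U\zz=(\zz,\mathbf 0)$ and $C\zz=\mathbf 0$, so that $(\hat Q\zz,\vv)=(Q\zz,U_1\vv)=(Q\zz,\vv)$ by \eqref{U1}. The self-adjoint operator $\hat Q-Q$ thus vanishes on $\ker\nu$. Let $e:X'\to\cV$ be a fixed right inverse of $\nu$ and put
\[
S=e^*(\hat Q-Q)e .
\]
Since $1-e\nu$ takes values in $\ker\nu$, we obtain $\nu^*S\nu=\hat Q-Q$. Hence $Q_S=\hat Q$ is invertible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop4}(ii)]
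Suppose that such a family exists. Then $S(\alpha)$ is a Fourier multiplier whose symbol $\hat S$ is real, and essentially bounded on compact subsets of $\R^2\setminus\{\mathbf 0\}$. By Proposition \ref{equiv} the symbols $\hat F+\hat S\hat G$ form a continuous path of invertible, real elements of $L^\infty(\R^2)$. Their sign, as an element of $L^\infty(\R^2)$, is therefore independent of $\alpha$.

Choose $k_0>0$ so small that $\alpha_j=(k_0^2+j^2\pi^2/h^2)^{1/2}\le\alpha^\star$ for $j=1,2$. For $\alpha=\alpha_j$, the formulae \eqref{symbols} show that on the circle $|\kk|=k_0$ the symbol $\hat G$ vanishes and $\hat F$ has the sign $(-1)^j$. Hence $\hat F+\hat S\hat G$ has the sign $(-1)^j$ almost everywhere near this circle, which is a contradiction.
\end{proof}

\subsection{Analyticity in Sobolev spaces}

\begin{proof}[Proof of Theorem \ref{thm3}(iv)]
Let $\Lambda_\delta=(1-\delta^2\Delta)^{r/2}$, $0<\delta\le1$, act in the horizontal variables, and put $\cV^r=\Lambda_1^{-1}\cV$. The operators $T$, $\nu$, $\nu^*$ and the projection onto $\cV$ commute with $\Lambda_\delta$. Note also that $\Lambda_1^{-1}X=\dot H^{r+1/2}$ and $\Lambda_1^{-1}X'\subset H^{r-1/2}$.

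Since $s-1>1$, the space $\R\oplus H^{s-1}(\R^2)$ is a Banach algebra which acts continuously on $H^r(\R^2)$ by multiplication. The functions $\rho$, $\rho^{-1}$ and $\nabla\rho$ are analytic from $\cU\cap H^s(\R^2)$ into this algebra. Hence $E$ and $Q$ are analytic with values in $\cL(\cV^r,\cV^r)$, and $\tilde\cT$ is analytic as an operator on $L^2(0,h;H^r(\R^2)^3)$. In view of \eqref{FG} and the formula $H=\nu Q^{-1}\nu^*$, it remains to show that $Q$ is invertible on $\cV^r$ whenever it is invertible on $\cV$. This includes the case $Q(0,\eta)=E$.

For $f\in H^{s-1}(\R^2)$ we claim that $\Lambda_\delta f\Lambda_\delta^{-1}\to f$ in the operator norm of $L^2(\R^2)$ as $\delta\to0$. The norm $\|\Lambda_\delta u\|_{L^2}$ is equivalent to $\|u\|_{L^2}+\delta^r\|u\|_{H^r}$, uniformly in $\delta$. Therefore $\|\Lambda_\delta f\Lambda_\delta^{-1}\|\lesssim\|f\|_{H^{s-1}}$, and by density we may assume that $\hat f\in C_c^\infty(\R^2)$. The kernel of $\Lambda_\delta f\Lambda_\delta^{-1}-f$ in Fourier space is then a constant multiple of
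\[
\hat f(\kk-\kk')\Big(\frac{(1+\delta^2|\kk|^2)^{r/2}}{(1+\delta^2|\kk'|^2)^{r/2}}-1\Big)=O(\delta)\,|\hat f(\kk-\kk')|,
\]
and the claim follows from Young's inequality.

The entries of $a(\eta)-a(0)$ are polynomials in $\tilde t$ with coefficients in $H^{s-1}(\R^2)$. Consequently $\Lambda_\delta Q\Lambda_\delta^{-1}\to Q$ in $\cL(\cV,\cV)$. This operator is thus invertible for small $\delta$, which means that $Q$ is invertible on $\Lambda_\delta^{-1}\cV=\cV^r$.
\end{proof}

\end{document}
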